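\documentclass[onecolumn,prl,aps]{revtex4}

\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\tr{{\rm tr}\,}
\def\la{\langle}
\def\ra{\rangle}
\def\cH{{\cal H}}
\def\cS{{\cal S}}
\def\cD{{\cal D}}

\begin{document}

\title{First-order transition between the plane-wave phases of a Bose gas
with an artificial spin-orbit interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider bosons in the dark states of a tripod scheme, in two or three
dimensions. We prove that the plane-wave states of mean-field theory become
distinct phases of the full many-body problem, in infinite volume at fixed
small coupling and at zero or low temperature. A Zeeman field drives a
first-order transition between them, at which the atomic densities jump. No
symmetry between the two phases is required.
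\end{abstract}

\maketitle

Laser-induced gauge fields couple the momentum of a neutral atom to its
internal state \cite{Ruseckas05,Juzeliunas08,Lin11}. The dispersion can then
have several minima, and for bosons the interaction decides which are
occupied. Yip \cite{Yip11} studied this question for the tripod scheme.
Keeping two modes and replacing their operators by numbers, he found
plane-wave states and their superpositions, and computed the atomic densities
in each. In his plane-wave regime, a Zeeman field switches the gas abruptly
from one plane wave to the other.

In this paper we prove that this switch is a phase transition of the quantum
gas in the thermodynamic limit. This does not follow from the accuracy of the
mean-field energy. Large domains of the two plane waves cost arbitrarily little
energy per volume, so any error in the energy density leaves room for a domain
mixture and a smooth crossover. We exclude such mixtures on all length scales.
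The result covers spin-independent interactions in the field produced by the
lasers, immiscible two-species interactions, and all couplings close to these.

We first recall the closest work. The plane-wave and stripe states have been
studied in mean-field theory \cite{Wang10,Ho11,Li12} and with scattering or
Bogoliubov corrections \cite{Ozawa12,Barnett12}; see \cite{Martone26} for a
review. Rigorous results concern the Gross-Pitaevskii functional \cite{Bao15},
or limits in which the coupling vanishes as the particle number grows
\cite{LNR}. First-order transitions without symmetry are known for certain
classical fluids \cite{LMP,He25} and for quantum perturbations of classical
lattice models \cite{BKU}. Yin and Lucas \cite{Yin26} gave a quantum Peierls
argument for gapless magnets. These results do not cover the present gas, which
lives in the continuum, has complex path-integral weights, and breaks a
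continuous symmetry in each of its mean-field states. Our main step is to show
that any region in a nearly pure phase can be used to tile the whole system.
This bounds its free energy from below, with no need to construct or compare
metastable phases.

We use the tripod Hamiltonian of \cite{Juzeliunas08,Yip11}, with $\hbar=2m=1$.
In the space of the two dark states,
\be
h=p^2+2\kappa_x\sigma_xp_x+2\kappa_z\sigma_zp_z-h_x\sigma_x-h_z\sigma_z,
\qquad \kappa_x=k_0\cos\theta,\quad \kappa_z=\tfrac12k_0\sin^2\theta .
\ee
Without detunings, the lasers give $h_x=0$ and $h_z=-2\kappa_z^2$. The densities
of the three atomic states are $\psi^\dagger M_a\psi$, where
\be
M_{1,2}=\tfrac14\left[1+\cos^2\theta+\sigma_z\sin^2\theta\pm2\sigma_x\cos\theta\right],
\qquad M_3=\tfrac12(1-\sigma_z)\sin^2\theta . \label{Ma}
\ee
These matrices span the real symmetric ones. On a torus $\Lambda$ of side $L$ in
$d=2$ or $3$ dimensions, we take the grand-canonical Hamiltonian
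\be
\cH=\sum_i(h^{(i)}-\mu)+\eps\sum_{i<l}(w*w)(x_i-x_l)\sum_{a,b}g_{ab}M_a^{(i)}M_b^{(l)} .
\ee
Here $w\ge0$ is bounded, radial and of finite range, with $\int w=1$. The
coupling $\eps$ is small but independent of $L$. The density is of order
$1/\eps$, so the interaction energy per particle need not be small. An
equilibrium state is the Gibbs state if $T>0$, and any ground state if $T=0$.

We assume $\kappa_x\ne\kappa_z$ and label the two axes so that
$\kappa_1>\kappa_2$. Put $h_1=0$ for the moment, and let
$h_2=2(\kappa_1^2-\kappa_2^2)\sin\beta$ with $|\beta|<\pi/2$. A common phase
factor of the dark states replaces $p_2$ by $p_2-\kappa_2\sin\beta$, and we
impose periodic boundary conditions in this gauge. With $r=\kappa_2/\kappa_1$,
direct multiplication gives
\be
h+\kappa_1^2+(\kappa_1^2-\kappa_2^2)\sin^2\beta=(X+rY)^2+(1-r^2)Y^2+p_3^2
\equiv\sum_\alpha A_\alpha^2 , \label{sos}
\ee
where $X=\sigma_1p_1+\kappa_1(1-\sigma_2\sin\beta)$, $Y=\sigma_2p_2$, and $p_3$
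is absent for $d=2$. Pointwise,
$|\nabla\psi|^2\le C(\sum_\alpha|A_\alpha\psi|^2+|\psi|^2)$. On any cube, the
common zeros of the $A_\alpha$ are spanned by
\[
\phi_\pm=\sqrt{\rho_\pm}\,u_\pm e^{\mp ip_*x_1},\qquad p_*=\kappa_1\cos\beta ,
\]
where the unit spinors $u_\pm$ have
$(\la\sigma_1\ra,\la\sigma_2\ra)=(\pm\cos\beta,\sin\beta)$. They include the
states 1--6 of \cite{Yip11}. We take as unit of length a multiple of
$2\pi/p_*$, so large that $w$ vanishes for $|x|\ge1/2$.

Let $a(x)$ be $\sqrt\eps$ times the field operator, and let
$\gamma_{\mu\nu}=w*(a_\nu^\dagger a_\mu)$ be the smeared density matrix. Up to a
constant,
\be
\eps\cH=\int_\Lambda\Big[\sum_\alpha(A_\alpha a)^\dagger A_\alpha a\;+:\!q(\gamma)\!:\Big]dx ,
\ee
with $q$ a real quadratic polynomial. Its quadratic part contains the $g_{ab}$.
Its linear part contains $\mu$ and any additional Zeeman field. We assume that
$q$ is close to
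\be
q_0(\gamma)=(\tr M\gamma-\mu_0)^2+g'\,(\tr\Pi_+\gamma)(\tr\Pi_-\gamma) . \label{q0}
\ee
Here $M$ is positive definite, $\mu_0>0$, $g'\ge0$, and $\Pi_\pm$ projects on the
spinor orthogonal to $u_\mp$. We require
\be
g'>0\qquad\mbox{or}\qquad u_+^\dagger Mu_-\int w(x)\cos(2p_*x_1)\,dx\ne0 , \label{imm}
\ee
and set $\rho_\pm=\mu_0/u_\pm^\dagger Mu_\pm$. A superposition of $\phi_+$ and
$\phi_-$ makes $q_0$ vanish on a unit cube only if it equals $\phi_+$ or
$\phi_-$ up to a phase. Indeed, if both are present, either the second term of
(\ref{q0}) is positive or $\tr M\gamma$ oscillates.

Two examples are of direct interest. A spin-independent repulsion has
$M\propto1$ and $g'=0$. It satisfies (\ref{imm}) for $\beta\ne0$ and short-range
$w$, since $|u_+^\dagger u_-|=|\sin\beta|$. For $\beta=0$, a two-species
interaction with couplings $\tilde g_{\pm\pm}>0$ and $\tilde g_{+-}$ has the form
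(\ref{q0}) on its mean-field coexistence line. Then
$g'=\tilde g_{+-}-(\tilde g_{++}\tilde g_{--})^{1/2}$, and $g'>0$ is the usual
immiscibility condition.

To define the phases, divide $\Lambda$ into unit cells $j$. Let
$S_j=\int f_0(x-j)a^\dagger\sigma_1a\,dx$, where $f_0\ge0$ is smooth, supported
inside a cell, and of unit integral. Its classical values on $\phi_\pm$ are
$s_\pm=\pm\rho_\pm\cos\beta$. Put $t_j=\tau(S_j)$, with $\tau$ smooth,
$0\le\tau\le1$, $\tau=0$ above $s_+/2$ and $\tau=1$ below $s_-/2$. The $t_j$
commute, and their average $W$ over the torus is the fraction of the system in
the minus phase. Our small parameter is
\be
\vt=\eps+\|q-q_0\|+T\eps^{2/(d+2)} ,
\ee
where the norm is the largest coefficient in the variables $\tr\gamma$ and
$\tr\sigma_i\gamma$. The constants $C,c>0$ depend only on the reference model
and on $f_0,\tau$.

\medskip
{\em Theorem.} For every small $\delta>0$ there are $\vt_0>0$ and an integer $R$
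such that the following holds for $\vt\le\vt_0$, as $L\to\infty$ through
multiples of $R$.

(a) In every equilibrium state,
\be
{\rm Prob}(\delta\le W\le1-\delta)\le2\exp\big(-c_\delta L^{d/(d+1)}\big),
\qquad c_\delta>0 .
\ee

(b) Let $\vt\le c\vt_0$, and add $-b\sigma_1$ to $h$, with $|b|\le\vt_0/2$. There
is a field $b_c$, with $|b_c|\le C\vt$, such that ${\rm Prob}(W<\delta)\to1$ for
$b>b_c$ and ${\rm Prob}(W>1-\delta)\to1$ for $b<b_c$. In these two cases, for any
Hermitian matrix $O$ and large $L$,
\be
\Big|L^{-d}\Big\la\int_\Lambda a^\dagger Oa\Big\ra-\phi_\pm^\dagger O\phi_\pm\Big|\le C\delta\|O\| .
\label{dens}
\ee
The grand potential per volume, multiplied by $\eps$, has a limit $f(b)$. This
function has a kink at $b_c$, with $|f'(b_c\pm0)+s_\pm|\le C\delta$.

\medskip
We now turn to the proof. Distances are measured in the maximum norm, and two
cubes are adjacent if they touch, even at a corner. For a cube $P$ of cells,
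$P^*$ is $P$ together with the adjacent cells. Define
\be
H_j=\int_j\Big[\sum_\alpha(A_\alpha a)^\dagger A_\alpha a+(\tr M\gamma-\mu_0)^2
+g':\!\tr\Pi_+\gamma\;\tr\Pi_-\gamma\!:\Big]dx ,
\ee
where the middle term is an operator square. All three terms are nonnegative.
We write $H_Q=\sum_{j\in Q}H_j$ and $N_j=\int_ja^\dagger a$. At fixed particle
positions, $\tr M\gamma\ge c\,\tr\gamma$, and these two operators commute. Also
$N_j\le2^d\int_j\tr\gamma$. It follows that
\be
N_j^2+\int_j\nabla a^\dagger\!\cdot\!\nabla a\le C(1+H_j),\qquad
\eps\cH=\sum_j(H_j+U_j),\qquad \pm U_j\le C\vt(1+H_j). \label{basic}
\ee
The term $U_j$ contains $q-q_0$ and the $O(\eps)$ correction from normal
ordering.

For a state $\omega$ of finite energy and a union of cells $Q$, put
\[
F_\omega(Q)=\sum_{j\in Q}\la H_j+U_j\ra_\omega-\eps T\,\cS_\omega(Q),
\]
where $\cS_\omega(Q)$ is the entropy of the restriction to $Q$. Compare this
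restriction, for one cell, with the ideal gas of one-body energy
$1-\nabla^2$, Neumann boundary conditions and inverse temperature
$y=\eps^{2/(d+2)}$. The Gibbs variational principle gives
$\cS_\omega(j)\le C(y/\eps)\la1+H_j\ra+Cy^{-d/2}$. By subadditivity of entropy,
\be
\eps T\,\cS_\omega(Q)+|F_\omega(Q)-\la H_Q\ra|\le C\vt\,({\rm vol}\,Q+\la H_Q\ra). \label{FH}
\ee
Let $F_0=\min_\omega F_\omega(\Lambda)$ and
$\Delta(\omega)=F_\omega(\Lambda)-F_0$. The coherent states $\phi_\pm$ have
$\la H_j\ra\le C\eps$, so
\be
F_0\le C\vt L^d,\qquad \la H_\Lambda\ra\le2\Delta+C\vt L^d . \label{glob}
\ee

The first lemma is the only place where we take a mean-field limit, and it
concerns a fixed cube.

\medskip
{\em Lemma 1.} Fix a cube $P$, and a continuous function $O$ of the $t_j$,
$j\in P$.

(i) Suppose $O=0$ when all $t_j=0$ and when all $t_j=1$. There is $K$ such that,
for every $\alpha>0$, one has $O\le KH_{P^*}+\alpha$ for small enough $\eps$.

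(ii) Add to $O$ a normal-ordered, number-conserving polynomial in the field on
$P$, made of bounded one- and two-body operators. If the sum $O'$ has negative
classical values at $\phi_+$ and $\phi_-$, then $O'\le KH_{P^*}$ for some $K$ and
all small $\eps$.

\smallskip
{\em Proof.} Let $H'\le H_{P^*}$ be the kinetic energy in $P^*$ plus the
interaction terms of $H_P$, and let ${\cal E}$ be its classical symbol. The
kinetic form has compact resolvent, and no nonzero element of its kernel
vanishes on $P$. Hence $H'$ controls the particle number in $P^*$, and
${\cal E}$ is coercive on $H^1(P^*)$. Its zeros are $\phi_\pm$, up to phases.

All operators here act within $P^*$ and conserve the particle number $N$
there. Consider $N$-particle states with $\eps\to0$ and $\la H'\ra$ bounded.
Along a subsequence $\eps N$ converges. If the limit is positive, the
normalized one-body density matrices have a subsequence converging in trace
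norm. The quantum de Finetti theorem \cite{HM,LNR} then states that, along a
further subsequence, all $n$-body density matrices converge in trace norm to
$\int|v^{\otimes n}\ra\la v^{\otimes n}|\,dm(v)$, for one probability measure
$m$. After rescaling $v$, this gives
\[
\la O\ra\to\int O\,dm,\qquad \la O'\ra\to\int O'\,dm,\qquad
\liminf\la H'\ra\ge\int{\cal E}\,dm .
\]
Continuous functions of the $t_j$ are handled by polynomial approximation in
the bounded $S_j$, and the kinetic energy by lower semicontinuity. If
$\eps N\to0$, the same holds with $m$ concentrated at zero.

In (i), $O$ is bounded and vanishes in an $L^2$ neighborhood of the zeros of
${\cal E}$. Compactness gives $O\le K{\cal E}$ classically. States violating
$O\le KH'+\alpha$ have bounded energy, and their limit would contradict this.

In (ii), $O'$ is bounded by a constant times $1+H'$. If
$\la O'\ra>K\la H'\ra$ along a sequence with $K\to\infty$ and $\eps\to0$, then
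$\la H'\ra\to0$. Thus $m$ is concentrated on the zeros of ${\cal E}$, where
$O'<0$. This is a contradiction. $\square$

\medskip
Next we show that a region can be detached from its surroundings cheaply.
Simply removing the gas at the boundary would cost as much as a domain wall.
Instead we measure the local phase and rotate it to a reference value.

Divide $\Lambda$ into $V=(L/R)^d$ blocks of side $R$. For a set $D$ of blocks,
$|D|$ is their number, and $\partial D$ consists of the blocks of $D$ adjacent to
its complement. Let $W_B^+$ be the mean of $t_j$ over the block $B$, and
$W_B^-=1-W_B^+$. Thus $W_B^\pm$ is the fraction of $B$ that is not in the phase
$\pm$.

\medskip
{\em Lemma 2.} Given $\eta>0$, one can choose $R$ arbitrarily large, and then
$\vt_0\le\eta/R$, with the following property. For any $\omega$, $D$ and sign,
there is a state $\omega^D$ that is coherent with amplitude $\phi_\pm$ within
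distance $1$ of the complement of $D$, and satisfies
\be
F_{\omega^D}(D)\le F_\omega(D)+\sum_{B\in\partial D}c_B^\pm,\qquad
c_B^\pm=\eta R^{d-1}+\eta\la H_B\ra_\omega+CR^{d-1}\la W_B^\pm\ra_\omega . \label{seal}
\ee
The constant $C$ does not depend on $\eta$ or $R$.

\smallskip
{\em Proof.} Take the plus sign and write $\phi=\phi_+$. Choose a small $\zeta$
and a large even $\ell$, with $\zeta\ell$ even, and let $R$ be a multiple of
$\ell$. In this proof $K$ may depend on $\zeta$ and $\ell$, but not on $R$.

Let $y(x)$ be the distance to the complement of $D$. For $1\le n\le R/\ell-2$,
the layer $n\ell\le y\le(n+1)\ell$ is a union of cubes $P$ of side $\ell$, with
$P^*$ inside $\partial D$. Let $0\le f_P\le1$ be smooth and supported in $P$,
equal to $1$ on the concentric cube $P'$ of side $(1-\zeta)\ell$, and with
$|\nabla f_P|\le C/\zeta\ell$. We perform three operations.

First, in each $P$, measure the normalized mode $v\propto f_P\phi$ in the
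coherent-state basis, and leave it in the coherent state of the outcome $z$.
Averaged over outcomes, this acts on normal-ordered expectations as
$a\to a+\xi v$, with $\xi$ a centered complex Gaussian of variance $\eps$. It
changes $\la H_j\ra$ by at most $K\eps\la1+H_j\ra$.

Second, apply the gauge transformation $a\to e^{-if_P\arg z}a$. The interaction
is unchanged. By (\ref{basic}), the kinetic energy in $P$ increases by at most
$C\la H_P\ra+C\zeta^{-2}\ell^{d-2}$.

Third, put $\tilde a=a-\phi$ and replace $a$ by $\phi+\chi\tilde a$ in all
normal-ordered expectations. Here $\chi$ rises linearly in $y$, from $0$ at
$y=(n+\frac12)\ell$ to $1$ one unit further in. This defines a state: displace
by $-\phi$, apply a beam splitter of amplitude $\chi(x)$, and displace back (for
the beam splitter see \cite{Lewin11}). The result is $\omega^D$.

Where $\chi=0$ the energy density is now $O(\eps)$. The transition region and
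its interaction range lie in the sets $\Sigma_P$ of points of $P$ within distance
$3$ of a midplane of $P$. These have volume at most $C\ell^{d-1}$. Since
$A_\alpha\phi=0$, the new kinetic density there is at most twice the old one
plus $C\la\tilde a^\dagger\tilde a\ra$.

The classical interaction is nonnegative and vanishes at $\phi$, so its
expansion in $\chi\tilde a$ starts at second order. Put
$\cD=w*(\tilde a^\dagger M\tilde a)$. By the Cauchy-Schwarz inequality, the new
interaction density is at most $C\la\cD+\cD^2+\eps\ra$, evaluated before the
third operation. Moreover, $\cD$ differs from $\tr M\gamma-\mu_0$ by a term linear
in $\tilde a$ and $\tilde a^\dagger$. Therefore
$\la\cD^2\ra\le2\la(\tr M\gamma-\mu_0)^2\ra+C\la\cD+\eps\ra$. The transition region
in $P$ thus costs at most
\be
C\la H_P\ra+C\int_{\Sigma_P}\la\tilde a^\dagger\tilde a\ra+K\eps . \label{cut}
\ee

By (\ref{basic}), the part of this integral outside $P'$ is at most
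$C\zeta\ell^{d-1}+C\la H_P\ra$. On $P'$, use the field before the gauge
transformation, and let $z_0=\la v,\phi\ra>0$. In the conditional state the
measured mode has the eigenvalue $z$, and
\[
a-e^{i\arg z}\phi=\Big(a-\frac z{z_0}\phi\Big)+\Big(\frac{|z|}{z_0}-1\Big)e^{i\arg z}\phi .
\]
Since $|x-1|\le|x^2-1|$ for $x\ge0$, the remaining integral is bounded by the
expectation, after the measurement, of the normal-ordered form of
\[
Q_P(\psi)=2\int_{\Sigma_P}\bigg[\Big|\psi-\frac{\la v,\psi\ra}{z_0}\phi\Big|^2
+\Big(\frac{|\la v,\psi\ra|^2}{z_0^2}-1\Big)^2|\phi|^2\bigg]dx .
\]
The measurement changes this expectation by at most $K\eps\la1+H_P\ra$. We have
$Q_P(\phi_+)=0$ and $Q_P(\phi_-)\le C\ell^{d-1}$, because
$|\la v,\phi_-\ra|\le Cz_0$. Lemma 1(ii) gives
\[
:\!Q_P\!:\;\le C\ell^{d-1}(t_P+\zeta)+KH_{P^*},
\]
where $t_P$ is the mean of $t_j$ in $P$.

Now sum over $P$ and average over the disjoint layers $n$, as in De Giorgi's
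slicing argument \cite{DalMaso}. For some $n$, the increase of $\la H_D\ra$ is at
most
\[
\sum_{B\in\partial D}\Big[CR^{d-1}\big(\la W_B^+\ra+\zeta+\zeta^{-2}\ell^{-1}\big)
+\frac KR\la H_B\ra+K\eps\,(R^d+\la H_B\ra)\Big],
\]
with all expectations taken in $\omega$.

The states $\omega$ and $\omega^D$ agree on $D\setminus\partial D$. By the
triangle inequality for entropy \cite{AL}, their entropies on $D$ differ by at
most $\cS_\omega(\partial D)+\cS_{\omega^D}(\partial D)$. By (\ref{basic}) and
(\ref{FH}), the entropy and the $U_j$ therefore add at most
$C\vt(R^d|\partial D|+\la H_{\partial D}\ra_\omega+\la H_{\partial D}\ra_{\omega^D})$.
Choosing $\zeta$, $\ell$, $R$ and $\vt_0$ in this order proves (\ref{seal}).
$\square$

\medskip
Detached pieces with the same sign can be placed side by side at no further
cost. To fill space with copies of an arbitrary shape we let them overlap in
random order, as in Matheron's dead-leaves model \cite{leaves}. From now on
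$\eta<1/4$.

\medskip
{\em Lemma 3.} For any $\omega$, any nonempty set $D$ of blocks and either sign,
\begin{align}
\frac{|D|}VF_0&\le F_\omega(D)+\sum_{B\in\partial D}c_B^\pm
+3^d\frac{|\partial D|}{|D|}\sum_{B\in D}c_B^\pm , \label{leaves}\\
\la H_D\ra_\omega&\le C\big(\Delta(\omega)+R^{d-1}|D|\big). \label{local}
\end{align}

\smallskip
{\em Proof.} Order the $V$ block translations $x$ uniformly at random. Let
$D_x\subset D$ consist of the blocks $B$ for which $B+x$ lies in no earlier
translate of $D$. The sets $D_x+x$ partition the torus. Apply Lemma 2 to an
independent copy of $\omega$ on each $D_x$, translate it by $x$, and take the
product of the pieces. Their energies and entropies add, so
\be
F_0\le\sum_x\Big[F_\omega(D_x)+\sum_{B\in\partial D_x}c_B^\pm\Big]. \label{patch}
\ee

Each block is covered by $|D|$ translates, so ${\rm Prob}(B\in D_x)=1/|D|$ for
$B\in D$. Let $B'\in D$ be adjacent to $B$. At most $|\partial D|$ translates cover
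$B'+x$ but not $B+x$. The probability that $B\in D_x$ and $B'\notin D_x$ is
therefore at most
\[
\frac1{|D|}-\frac1{|D|+|\partial D|}\le\frac{|\partial D|}{|D|^2}.
\]
Hence ${\rm Prob}(B\in\partial D_x)$ is at most $1/|D|$ for $B\in\partial D$, and at
most $3^d|\partial D|/|D|^2$ for the other blocks of $D$.

The mean energy of $D_x$ is $1/|D|$ times that of $D$. For the entropy we use
Shearer's argument. Order the blocks of $D$, and expand $\cS_\omega(D_x)$ in
conditional entropies. Strong subadditivity \cite{LR} gives
\[
\cS_\omega(D_x)\ge\sum_{B\in D_x}\cS_\omega(B\,|\,\mbox{all earlier blocks of }D).
\]
The mean of the right side is $\cS_\omega(D)/|D|$. Averaging (\ref{patch}) proves
(\ref{leaves}).

For (\ref{local}), let $D(n)$ be the set of blocks within $n$ steps of $D$, and
$x_n=\la H_{D(n)}\ra$. Apply Lemma 2 to the complement of $D(n)$, and use the
result as a trial state. Subadditivity of entropy and (\ref{FH}) give
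\[
x_n\le2\Delta+2\eta\,x_{n+1}+C(2n+3)^dR^{d-1}|D| .
\]
The sequence $x_n$ is bounded and $2\eta<1/2$, so iteration proves
(\ref{local}). $\square$

\medskip
To convert free-energy bounds into probabilities, we use exponential weights in
the manner of Combes and Thomas \cite{CT}.

\medskip
{\em Lemma 4.} Let $J$ be a real function of the $t_j$ with
$|J(t)-J(t')|\le\sum_j\lambda_j|t_j-t_j'|$ and $0\le\eps\lambda_j\le1$. If $\omega$
is an equilibrium state, the normalized state $\omega_J\propto e^J\omega e^J$
satisfies
\be
\Delta(\omega_J)\le C\vt\sum_j\lambda_j\la1+H_{j^*}\ra_{\omega_J}. \label{tilt}
\ee

\smallskip
{\em Proof.} Let $\Psi$ be an eigenvector of $\eps\cH$ with eigenvalue $E$, and
$\Phi=e^J\Psi$. As quadratic forms,
\[
\la\Phi,(\eps\cH-E)\Phi\ra={\rm Re}\,\la\Phi,(\eps\cH-e^J\eps\cH e^{-J})\Phi\ra .
\]
Flipping the $\sigma_1$ spin of a particle in cell $j$ changes $J$ by at most
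$C\eps\lambda_j$. The same bound holds for the gradient of $J$ in the position of
that particle. Conjugation by $e^{\pm J}$ thus changes the coefficients of
$A_\alpha$ and of the one-body terms by $O(\eps\lambda_j)$. It changes a pair term
for particles in cells $j$ and $l$ by $O(\eps\lambda_j+\eps\lambda_l)$ times the
pair potential. By (\ref{basic}), the right side is at most
$C\eps\sum_j\lambda_j\la\Phi,(1+H_{j^*})\Phi\ra$.

Sum over the eigenvectors with their weights in $\omega$. The energy of
$\omega_J$ then exceeds that of the normalized state
$\omega'\propto\omega^{1/2}e^{2J}\omega^{1/2}$ by at most the right side of
(\ref{tilt}). For $T=0$, $\omega'$ is a ground state and we are done. For $T>0$,
$\omega'$ and $\omega_J$ have the same spectrum, hence the same entropy. Also
$\omega'\le e^{2\sum\lambda_j}\omega$. By operator monotonicity of the logarithm,
the relative entropy of $\omega'$ with respect to $\omega$ is at most
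$2\sum\lambda_j$. Thus
$\Delta(\omega')\le2\eps T\sum\lambda_j\le2\vt\sum\lambda_j$. $\square$

\medskip
We now estimate the cost of a domain mixture. Consider a partition of the blocks
into $\Gamma$, $D_+$ and $D_-$, with $k=|\Gamma|\ge1$. Call it admissible if $D_+$
and $D_-$ are not adjacent and $|D_\pm|+k\ge\delta V/2$. Then
$|\partial D_\pm|\le\min(|D_\pm|,3^dk)$, which implies
$|\partial D_\pm|/|D_\pm|\le Ck/\delta V$ whenever $D_\pm$ is nonempty. With
$\Gamma^\circ=\Gamma\setminus\partial\Gamma$, define
\[
Z=\sum_\pm\Big[\sum_{B\in\partial D_\pm}W_B^\pm+\frac k{\delta V}\sum_{B\in D_\pm}W_B^\pm\Big],
\qquad
I=\sum_{j\in\Gamma^\circ}I_j,\qquad I_j=t_j(1-t_j)+\sum_{l\in j^*}|t_l-t_j| .
\]
Here $Z$ measures the impurity of $D_\pm$, and $I$ measures the walls inside
$\Gamma$.

Subadditivity of entropy gives
$F_\omega(\Lambda)\ge F_\omega(\Gamma)+F_\omega(D_+)+F_\omega(D_-)$. Apply
(\ref{leaves}) to each nonempty $D_\pm$, with its own sign. Bound the terms
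$\eta\la H_B\ra$ by (\ref{glob}) and (\ref{local}), and use (\ref{FH}) on $\Gamma$.
We obtain
\[
\Delta\ge\tfrac12\la H_\Gamma\ra-C\frac\eta\delta\,(\Delta+kR^{d-1})-CR^{d-1}\la Z\ra .
\]
Lemma 1(i), with $\alpha=\eta/R$, gives $I\le CH_\Gamma+\eta kR^{d-1}$ after
decreasing $\vt_0$. For $\eta\le c\delta$ we conclude that every state obeys
\be
\Delta(\omega)\ge\la G\ra_\omega,\qquad
G=c\,I-CR^{d-1}\Big(Z+\frac{\eta k}\delta\Big). \label{G}
\ee
The constants in $G$ do not depend on $\eta$, $R$ or $L$.

It remains to find, for each mixed configuration, a partition with large $G$,
without using too many partitions. We use the usual contours \cite{FV}, but keep
only those above a size that depends on the configuration.

\medskip
{\em Lemma 5.} Let $\eta\le c\delta$, $R\ge1/\eta$, and let $V$ be large. There is a
family of admissible partitions, all with $k\ge(\eta V)^{1/(d+1)}$ and at most
$(C/\eta)^k$ of them for each $k$, with the following property. For each
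configuration $t$ with $\delta\le W\le1-\delta$, some member satisfies
\be
Z\le C\eta k/\delta,\qquad I\ge c\,\eta^{2/3}R^{d-1}k . \label{ZI}
\ee

\smallskip
{\em Proof.} Label a block $\pm$ if $W_B^\pm\le\eta$, and $0$ otherwise. Call it
correct if all blocks within two steps carry the same nonzero label. Contours
are the connected components of the set of incorrect blocks. The size of a
contour is the side, in blocks, of the smallest periodic cube containing it. It
is at most the number of blocks in the contour.

Let $k_\nu$ count the blocks in contours of size at least $2^\nu$, and let $\nu_*$
be the largest integer with $2^{\nu_*}\le L/2R$. Choose the least
$0\le\nu\le\nu_*$ with
\be
k_\nu\ge\eta V2^{-d\nu}. \label{level}
\ee
If there is none, put $\nu=\nu_*$; in that case $k_{\nu_*}<4^d\eta<1$. Let $\Gamma$
be the union of the contours of size at least $2^\nu$, and call the others small.
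The cubes enclosing the small contours cover at most
\[
\sum_{n<\nu}2^{d(n+1)}2^{-n}k_n\le2^{d+1}\eta V
\]
blocks.

The hull of a small contour is the contour with its holes filled. We use the
fact that, if a finite subset of $\mathbb Z^d$ and its complement are connected,
then the sites outside it and adjacent to it form a connected set
\cite{Timar}. The blocks surrounding a hull are correct, and adjacent correct
blocks have equal labels. So these blocks share one label.

Two hulls are nested or do not touch. No hull meets or touches $\Gamma$, since a
contour inside a hole is smaller than the contour around it. A path avoiding
$\Gamma$ therefore enters and leaves each maximal hull with the same label. Each
component of the complement of $\Gamma$ thus has a single label outside the
hulls, and we assign it to $D_+$ or $D_-$ accordingly. We have
\[
W_B^\pm\le\eta\quad(B\in\partial D_\pm),\qquad
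\sum_{B\in D_\pm}W_B^\pm\le C\eta V .
\]
As $\delta\le W\le1-\delta$ and $\eta\le c\delta$, it follows that
$|D_\pm|+k\ge\delta V/2$. In particular $\Gamma$ is not empty, so (\ref{level})
holds and the partition is admissible. The bound on $Z$ also follows.

Within two steps of each block of $\Gamma$ there is a block labeled $0$, or a
pair of oppositely labeled blocks sharing a face. This block or pair, call it
$Q$, lies in $\Gamma^\circ$. Indeed, the blocks within two steps of every block
of $Q$ are incorrect and connected, and they include the neighbors of $Q$.

The mean of $t_j$ on $Q$ lies in $[\eta,1-\eta]$. Rounding $t_j$ to $0$ or $1$
changes it by at most $2t_j(1-t_j)$. Hence either
$\sum_Qt_j(1-t_j)\ge\eta R^d/4$, or each rounded value occurs on at least
$\eta R^d/2$ cells. In the second case, the isoperimetric inequality in a box
gives at least $c(\eta R^d)^{(d-1)/d}$ faces between the two values, and this
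number is at most $C\sum_QI_j$. In both cases
$\sum_QI_j\ge c\eta^{2/3}R^{d-1}$. Each $Q$ serves a bounded number of blocks of
$\Gamma$, and the sets $Q$ have bounded overlap. This proves (\ref{ZI}).

Finally we count the partitions that arise. From $k\ge2^\nu$ and (\ref{level}) we
get $k^{d+1}\ge\eta V$. For given $k$ and $\nu$ there are at most
$n_0=k2^{-\nu}$ contours in $\Gamma$. One root block for each can be chosen in at
most
\[
(eV/n_0)^{n_0}\le\big(e\,2^{(d+1)\nu}/\eta\big)^{k2^{-\nu}}\le(C/\eta)^k
\]
ways. Growing $\Gamma$ from its roots takes at most $3^dk$ binary decisions. The
complement has at most $3^dk$ components to label, and there are at most $k$
values of $\nu$. $\square$

\medskip
We can now prove part (a). Choose $\eta$ small compared with $\delta^3$, and then
$R$ large. By (\ref{G}) and (\ref{ZI}), every configuration with
$\delta\le W\le1-\delta$ has $G\ge2k$ for some partition in the family. Fix
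$\lambda$ so that $(C/\eta)e^{-2\lambda}\le1/e$, with the constant of Lemma 5.

Apply Lemma 4 to $J=\lambda'G$, where $0\le\lambda'\le\lambda$. We may take
$\lambda_j\le K$ on $\Gamma\cup\partial D_+\cup\partial D_-$ and $\lambda_j\le Kk/V$
elsewhere. Here $K$ depends on $\delta$, $R$ and $\lambda$, but not on $L$ or the
partition. Equations (\ref{glob}), (\ref{local}) and (\ref{tilt}) give
\[
\Delta(\omega_J)\le K'\vt\,\big(k+\Delta(\omega_J)\big),
\]
with $K'$ of the same kind. So $\Delta(\omega_J)\le k$ if $\vt_0$ is small enough.
By (\ref{G}),
\[
\frac d{d\lambda'}\ln\la e^{2\lambda'G}\ra_\omega=2\la G\ra_{\omega_J}\le2k .
\]
Integrating, as in Herbst's argument, and using Markov's inequality yields
${\rm Prob}(G\ge2k)\le e^{-2\lambda k}$. The sum over the family is at most
$2\exp[-(\eta V)^{1/(d+1)}]$. This proves (a).

For part (b), we first show that $f(b)$ exists. Remove from the torus one layer
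of blocks perpendicular to each axis, and apply Lemma 2 to an equilibrium state
on the remaining cube. By (\ref{FH}) and (\ref{local}), the result has free energy
at most $F_0+O(L^{d-1})$. Copies of it fill any much larger torus, up to a
boundary region in which we put the coherent state. So the upper limit of
$F_0/L^d$ does not exceed its lower limit. The function $f$ is concave, as a limit
of concave functions.

Next write $O_\pm=\phi_\pm^\dagger O\phi_\pm$, and apply Lemma 1(ii) to
\[
\pm\Big[\int_ja^\dagger Oa-(1-t_j)O_+-t_jO_-\Big]-\delta\|O\| ,
\]
for $O$ in a basis of matrices. Together with (\ref{glob}), this shows that for
small $\vt_0$ and large $L$, any states with $\Delta=o(L^d)$ satisfy
\be
\Big|L^{-d}\Big\la\int_\Lambda a^\dagger Oa\Big\ra-(1-\la W\ra)O_+-\la W\ra O_-\Big|
\le C\delta\|O\| . \label{mix}
\ee

Say that the plus phase occurs at $b$ if ${\rm Prob}(W<\delta)$ stays bounded away
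from zero along some sequence of equilibrium states with $L\to\infty$. Define
occurrence of the minus phase by the event $W>1-\delta$. By (a), at least one
phase occurs at each $b$.

If the plus phase occurs, take $J=-\sqrt V\,W$ in Lemma 4. The tilted states have
$\Delta=O(\sqrt V)$, and $W\le2\delta$ with probability tending to one. By
(\ref{mix}), their polarization is at least $s_+-C\delta$. Using them as trial
states at larger fields gives $-f'(b+0)\ge s_+-C\delta$. Likewise, if the minus
phase occurs, then $-f'(b-0)\le s_-+C\delta$. Concavity now forbids the minus
phase at any field larger than one at which the plus phase occurs.

Suppose the minus phase occurs at some $b>0$. Its tilted states have negative
polarization, so (\ref{FH}), applied without the field, gives $f(b)\ge-C\vt$. The
coherent state $\phi_+$ gives $f(b)\le C\vt-bs_+$. Hence $b\le C\vt$. Similarly the
plus phase occurs only for $b\ge-C\vt$.

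There is thus a threshold $b_c$, with $|b_c|\le C\vt$, above which only the plus
phase occurs and below which only the minus phase occurs. Equation (\ref{dens})
follows from (\ref{mix}). With $O=\sigma_1$ it bounds the slopes of $f$ on each
side of $b_c$, and letting $b\to b_c\pm0$ gives the kink. This completes the
proof of the theorem.

Let us describe the observable consequences. Denote by $(e_x,e_z)$ the spin
direction of the selected plane wave, and by $\rho$ its value of $\rho_\pm$. By
(\ref{Ma}) and (\ref{dens}), the exact mean densities of the atomic states are
\be
\eps n_{1,2}=\frac\rho4\left[1+\cos^2\theta+e_z\sin^2\theta\pm2e_x\cos\theta\right]+O(\delta),
\qquad
\eps n_3=\frac\rho2(1-e_z)\sin^2\theta+O(\delta).
\ee
These are the plane-wave densities of \cite{Yip11}, now valid in infinite volume
and for fields arbitrarily close to $b_c$.

The simplest case has no detunings and equal interactions between all atomic
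states. If $\cos\theta>(\sqrt6-\sqrt2)/2$, the theorem applies with
$\sin\beta=-\kappa_z^2/(\kappa_x^2-\kappa_z^2)$. The reflection $x\to-x$, combined
with $\sigma_z$, is then a symmetry. It makes $f$ even, so $b_c=0$. The gas breaks
this symmetry spontaneously, and $\eps(n_1-n_2)$ jumps by
$2\rho\cos\theta\cos\beta+O(\delta)$ at zero field. At $b=0$ itself, part (a) gives
long-range order in the form $\la(1-2W)^2\ra\ge(1-2\delta)^2-o(1)$. Since the
proof allows $\kappa_2=0$, it also applies to the Raman coupling of \cite{Lin11}.

The theorem has definite limits. It concerns the dark-state Hamiltonian with a
finite-range potential and couplings near the family (\ref{q0}). The threshold
$\vt_0$ comes from a compactness argument and is not explicit. We do not prove
off-diagonal long-range order, and we do not treat the stripe phase or the
isotropic point $\kappa_x=\kappa_z$.

In conclusion, the two plane-wave states of the tripod gas are distinct
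thermodynamic phases of the interacting quantum system. They are separated by a
first-order transition, whether or not a symmetry relates them. The transition
persists from $T=0$ up to temperatures of order $\eps^{-2/(d+2)}$, and it appears
as a jump in the populations of the atomic states.

\end{document}
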